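\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ER}{\ensuremath{\exists\R}}

\title{Minimum Convex Tiling is \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Minimum Convex Tiling problem, the convex hull of a planar point set $P$ has to be cut into as few convex polygons as possible, none of which has a point of $P$ in its interior. Steiner points are allowed. Grelier proved that the problem is NP-hard and asked whether it belongs to NP. We show that it is \ER-complete, so the answer is negative unless $\mathrm{NP}=\ER$. We also prove a universality theorem: the minimum tilings of a rational point set can be in rational bijection with any non-empty bounded real algebraic set defined over $\Q$. In particular, every real algebraic number is needed to describe the minimum tilings of some point set. In contrast, we show that every polygon with non-degenerate holes has a minimum convex partition whose Steiner points are rational and have polynomially many bits. This classical NP-hard problem is therefore in NP, and it becomes \ER-hard once holes may be points.
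\end{abstract}

\section{Introduction}

Convex partitions of point sets with Steiner points were studied by Dumitrescu, Har-Peled and T\'oth~\cite{DHT}. Following Grelier~\cite{Grelier}, we call them convex tilings.

\begin{definition}[Minimum Convex Tiling]
A \emph{convex tiling} of a finite set $P\subset\Q^2$ is a family of convex polygons, called \emph{faces}, that cover exactly the convex hull of $P$, and whose interiors are disjoint from each other and from $P$. The \emph{Minimum Convex Tiling} problem (MCT) asks, given $P$ and an integer $k$, whether $P$ has a convex tiling with at most $k$ faces.
\end{definition}

Vertices of faces that are not in $P$ are \emph{Steiner points}. Forbidding them gives the Minimum Convex Partition problem, which is clearly in NP. With Steiner points, it is not obvious how an optimal solution can be written down at all. In this paper we determine the complexity of MCT, and of the corresponding problem for polygons with holes.

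\subsection{Hardness results}

Dumitrescu, Har-Peled and T\'oth showed that $\lceil (n-1)/2\rceil$ faces suffice for $n$ points, and gave a $3$-approximation algorithm for sets with no three collinear points~\cite{DHT}. Grelier proved that MCT is NP-hard and gave an $\mathcal{O}(\log \mathit{OPT})$-approximation algorithm for all point sets~\cite{Grelier}. He also showed that the Steiner points cannot always be chosen among the intersections of lines spanned by $P$, and left open whether MCT is in NP.

The class \ER{} consists of the problems that reduce in polynomial time to deciding whether a system of integer polynomial equations has a real solution. It contains NP, and the inclusion is believed to be strict. Among its complete problems are the art gallery problem~\cite{AAM}, covering a polygon by convex pieces that may overlap~\cite{Abrahamsen}, and several packing problems~\cite{AMS}. We prove the following in Section~\ref{sec:hardness}.

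\begin{theorem}\label{thm:main}
MCT is \ER-complete, even when the convex hull of $P$ is a rectangle.
\end{theorem}

The reduction preserves the whole set of solutions, which gives a universality theorem in the spirit of Mn\"ev's~\cite{Mnev}. We call a bijection \emph{rational} if it is given in both directions by rational functions with coefficients in $\Q$. A tiling is described by the coordinates of its vertices.

\begin{theorem}\label{thm:universal}
Let $V\subset\R^n$ be a non-empty bounded set defined by integer polynomial equations. There is a point set $P\subset\Q^2$ whose minimum convex tilings are in rational bijection with $V$.
\end{theorem}

\begin{corollary}\label{cor:algebraic}
For every real algebraic number $\alpha$, there is a point set $P\subset\Q^2$ such that the vertex coordinates of every minimum convex tiling of $P$ generate a field containing $\alpha$.
\end{corollary}

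For the related problem of partitioning a simple polygon into triangles, Kleist and Scherzer recently showed that irrational coordinates can be necessary~\cite{KS}; see also~\cite{Fonseca}.

\begin{remark}
We store a number as the position of a vertex on a segment, and transmit it by edges that rotate about fixed points. Such mechanisms are familiar from~\cite{AAM,LMM}. The obstacle in our setting is that we cannot copy a number directly. A vertex of degree four can be split into two vertices without creating a face, so we only rely on vertices of degree three. An edge has two endpoints, and hence every variable occurs in just two equations. In Section~\ref{sec:ceva} we show that such systems are nevertheless universal. We design gadgets that lose some of a globally conserved quantity unless an additional equation holds, so that all these additional equations are forced at once.
\end{remark}

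\subsection{Polygons with holes}

A \emph{polygon with holes} is a closed connected region bounded by pairwise disjoint simple polygons with rational vertices. For polygons without holes, Chazelle and Dobkin showed how to find a minimum convex partition with Steiner points in polynomial time~\cite{CD}. Lingas proved that the problem is NP-hard when holes are present~\cite{Lingas}. We are not aware of an earlier proof of membership in NP. We give one in Section~\ref{sec:holes}.

\begin{theorem}\label{thm:holes}
Every polygon with holes has a minimum partition into convex polygons, with Steiner points allowed, in which all vertices have rational coordinates with polynomially many bits. In particular, the corresponding decision problem is in NP.
\end{theorem}

By Theorem~\ref{thm:main}, the same problem is \ER-complete for a rectangle whose holes are points.

\section{Ceva systems}\label{sec:ceva}

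A \emph{M\"obius function} is a map $x\mapsto (ax+b)/(cx+d)$ with $a,b,c,d\in\Q$ and $ad\neq bc$. In this section every variable $x$ comes with a rational \emph{nominal value} $x^\circ$. A \emph{Ceva equation} is an equation
\[
\varphi_1(x)\,\varphi_2(y)\,\varphi_3(z)=1
\]
that holds for the nominal values, where the $\varphi_i$ are M\"obius functions. The reciprocal of a M\"obius function is again one, so factors may also be written on the right-hand side.

\begin{definition}[Ceva system]
A \emph{Ceva system} is a planar $3$-regular multigraph without loops, whose edges are real variables, together with a Ceva equation at each vertex in the three incident variables. A solution is \emph{$\eta$-close} if every variable is within $\eta$ of its nominal value.
\end{definition}

\begin{theorem}\label{thm:ceva}
There are a rational $\eta>0$ and a finite list of Ceva equations, with their nominal values, such that the following holds. Given integer polynomials whose common zero set $V$ lies in $[-1,1]^n$, one can compute in polynomial time a Ceva system with equations from the list, a variable $x_*$ with $x_*^\circ=1$, and an integer $M$, with this property: for every rational $\delta\in(0,\eta/M]$, the $\eta$-close solutions with $x_*=1+\delta$ are in rational bijection with $V$, and they are all $M\delta$-close.
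\end{theorem}

Degrees are written in unary. In the next two lemmas, all variables are restricted to a sufficiently small neighbourhood of their nominal values. We first show that a pair of parallel edges expresses an inequality.

\begin{lemma}\label{lem:square}
Let $u,v$ be variables and let $\mu,\nu$ be M\"obius functions with $\mu(u^\circ)=\nu(v^\circ)^2\notin\{0,\infty\}$. Choose one of the inequalities $\mu(u)\leq\nu(v)^2$ and $\mu(u)\geq\nu(v)^2$. There are two Ceva equations, in $(u,p,q)$ and in $(v,p,q)$ for new variables $p,q$, that imply the chosen inequality. Every pair $(u,v)$ with $\mu(u)=\nu(v)^2$ extends to exactly one solution, and in it $p$ and $q$ are M\"obius functions of $v$.
\end{lemma}

\begin{proof}
Put $w=\kappa\nu(v)$ and $t=\kappa^2\mu(u)$. We choose $\kappa\in\Q$ so that $w^\circ=1/2$ for the first inequality, and $w^\circ=2$ for the second. Let $p^\circ=q^\circ=w^\circ$. The two equations are
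\[
1-t=(1-p)(1+q),\qquad \frac{1-w}{1+w}=\frac{1-p}{p}\cdot\frac{q}{1+q}.
\]
Let $Y$ be the common value of the two sides of the second equation. Then $1+Y=\frac{p+q}{p(1+q)}$, and therefore
\[
1-w^2=\frac{4Y}{(1+Y)^2}=(1-t)\cdot\frac{4pq}{(p+q)^2}.
\]
The last fraction lies in $(0,1]$ and equals $1$ only for $p=q$. In the first case $1-t>0$, so $t\leq w^2$. In the second case $1-t<0$, so $t\geq w^2$. If $t=w^2$ then $p=q$, and the second equation gives $p=q=w$. Conversely, these values satisfy both equations when $t=w^2$.
\end{proof}

A \emph{gadget} is a part of a Ceva system with three dangling edges $x,y,z$ on its outer face, each of nominal value $1$.

\begin{lemma}\label{lem:gadgets}
For each of the two relations
\[
\text{\normalfont(A)}\quad x+xy=2,\qquad\qquad \text{\normalfont(G)}\quad x=y,
\]
there is a gadget all of whose solutions satisfy $xyz\leq 1$. A triple with $xyz=1$ extends to a solution if and only if it satisfies the relation. The extension is then unique and depends rationally on the triple.
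\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,v/.style={circle,fill,inner sep=1.6pt}]
\node[v] (a) at (0,0) {}; \node[v] (b) at (1,0) {}; \node[v] (c) at (2.2,0) {};
\draw (a)--(-0.7,0.5) node[left]{$x$}; \draw (a)--(-0.7,-0.5) node[left]{$y$};
\draw (a)--node[above]{$u$}(b);
\draw (b) to[bend left=50] (c); \draw (b) to[bend right=50] (c);
\draw (c)--(3,0) node[right]{$z$};
\begin{scope}[xshift=6.5cm]
\node[v] (d) at (0,0) {}; \node[v] (e) at (1,0) {}; \node[v] (f) at (2.2,0) {};
\node[v] (g) at (3.2,0) {}; \node[v] (h) at (4.4,0) {};
\draw (d)--(-0.7,0.5) node[left]{$x$}; \draw (d)--(-0.7,-0.5) node[left]{$y$};
\draw (d)--node[above]{$u$}(e); \draw (f)--node[above]{$m$}(g);
\draw (e) to[bend left=50] (f); \draw (e) to[bend right=50] (f);
\draw (g) to[bend left=50] (h); \draw (g) to[bend right=50] (h);
\draw (h)--(5.2,0) node[right]{$z$};
\end{scope}
\end{tikzpicture}
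\caption{The gadgets for (A) and (G). Each pair of parallel edges comes from Lemma~\ref{lem:square}.}
\label{fig:gadgets}
\end{figure}

\begin{proof}
The graphs are shown in Figure~\ref{fig:gadgets}. For (A), we take the equation $u=(4-x)(2+1/y)$ with $u^\circ=9$, and use Lemma~\ref{lem:square} to impose
\[
1-\frac{8}{u}\geq\Bigl(\frac{2z-1}{2z+1}\Bigr)^2.
\]
This says that $u\geq\psi(z)$, where $\psi(z)=(2z+1)^2/z$. By the inequality of arithmetic and geometric means,
\[
\psi(z)\leq u=\frac{(4-x)(2xy+x)}{xy}\leq\frac{(2+xy)^2}{xy}=\psi\Bigl(\frac{1}{xy}\Bigr).
\]
As $\psi$ is strictly increasing near $1$, we get $xyz\leq 1$. The second inequality is tight exactly when $4-x=2xy+x$, which is (A).

For (G), we take the equation $u=(1+x)(1+y)$ with $u^\circ=4$, and a variable $m$ with $m^\circ=1$. We use Lemma~\ref{lem:square} twice, to impose $u\leq(1+m)^2$ and $1/z\geq m^2$. We have $(1+\sqrt{xy})^2\leq u$, with equality exactly when $x=y$. Hence $xy\leq m^2\leq 1/z$.

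In both gadgets, $xyz=1$ forces all the inequalities to be tight. The relation then holds, and in the second gadget $m=x$. Conversely, if $xyz=1$ and the relation holds, these values of $u$ and $m$ make all the inequalities tight, and Lemma~\ref{lem:square} determines the remaining variables.
\end{proof}

A \emph{mean constraint} is an equation $2a=b+c$ or $b^2=ac$ in three distinct unknowns. The next lemma adapts two known techniques: scaling the solutions into a small range~\cite{AMS}, and removing crossings by additions~\cite{DKMR}.

\begin{lemma}\label{lem:means}
Given integer polynomials with zero set $V\subseteq[-1,1]^n$, one can compute in polynomial time a system of mean constraints with a planar incidence graph, two unknowns $o,e$ that occur in a common constraint, and an integer $M_0$, such that the following holds. For every rational $\delta\in(0,1]$, the solutions with $o=1$ and $e=1+\delta$ are in rational bijection with $V$, and in these solutions every unknown is within $M_0\delta$ of $1$.
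\end{lemma}

\begin{proof}
Write $\hat a=a-1$, so that $\hat o=0$ and $\hat e=\delta$. Below, $s$ is always a new unknown. The constraints $2s=a+b$ and $2s=a'+b$ express $a'=a$. We use such copies to keep the unknowns of each constraint distinct. The constraints $2s=a+b$ and $2s=c+o$ express $\hat c=\hat a+\hat b$. The constraint $2s=a+o$ expresses $\hat s=\hat a/2$, and $a^2=co$ expresses $\hat c=2\hat a+\hat a^2$. We can therefore add, subtract, halve and square, and hence also multiply.

Take unknowns $a_1,\dots,a_n$. For each given polynomial $g$, choose $d\geq\max(1,\deg g)$. We evaluate the homogeneous polynomial $\hat e^{\,d}g(\hat a_1/\hat e,\dots,\hat a_n/\hat e)$ by first forming its monomials, and then doubling, adding and subtracting them. We require the result to equal $\hat o$. The solutions are then given by $(\hat a_1,\dots,\hat a_n)=\delta X$ with $X\in V$. For every unknown $a$, the value $\hat a$ is a rational polynomial in $\hat e,\hat a_1,\dots,\hat a_n$ without constant term. Let $M_0$ bound the sum of the absolute values of the coefficients of each of these polynomials. We also add the constraint $2s=o+e$, and we make sure, by copying, that every unknown occurs in a constraint.

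Now draw the incidence graph with straight edges in general position, and cut the edges at their crossings. The first piece of an edge keeps its unknown, each further piece receives a new one, and the constraint at the end of the edge uses the unknown of the last piece. At a crossing where the pieces $a,a'$ of one edge meet the pieces $b,b'$ of another, we add
\[
2s=a+b,\qquad 2s=a'+b,\qquad 2s=a+b'.
\]
These force $a'=a$ and $b'=b$. Each of them involves two pieces that are consecutive around the crossing, so the incidence graph is now planar. Finally, we let $o$ and $e$ denote the two copies that occur in the constraint $2s=o+e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ceva}]
Embed the incidence graph of Lemma~\ref{lem:means} in the sphere, and replace each constraint by a triangular face on its three unknowns. Add edges, and identify the two sides of any face of length two, until the graph is connected and all faces are triangles. Loops and parallel edges are allowed here. No vertex has degree one, so no triangle is adjacent to itself.

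We orient each edge and assign to it a variable of nominal value $1$, which stands for the value of its head divided by the value of its tail. Going counterclockwise around a triangle, we read three numbers $x,y,z$: for each edge we read its variable if we follow its orientation, and the reciprocal otherwise. If the triangle has the vertices $a,b,c$ in this order, the intended values are $x=b/a$, $y=c/b$ and $z=a/c$. For these values, (A) says $2a=b+c$ and (G) says $b^2=ac$. Each mean constraint is symmetric in two of its unknowns, so its unknowns can be named counterclockwise. We put the corresponding gadget in each triangle that comes from a constraint, and the equation $xyz=1$ in every other triangle. The result is a Ceva system, and only finitely many different equations can occur. Let $x_*$ be the variable that stands for $e/o$, and let $\eta<1$ be small enough for Lemma~\ref{lem:gadgets}.

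Consider an $\eta$-close solution with $x_*=1+\delta$. Every triangle satisfies $0<xyz\leq1$. The product of $xyz$ over all triangles is $1$, since each variable appears once as itself and once as its reciprocal. Hence $xyz=1$ in every triangle. As the sphere is simply connected, the variables are indeed ratios of positive values at the vertices, and these values are unique once we set $o=1$. By Lemma~\ref{lem:gadgets} they satisfy all the mean constraints and determine the whole solution.

Conversely, take a solution of the mean constraints with $o=1$ and $e=1+\delta$. Its ratios extend to a solution of the Ceva system. In each triangle, the variables are fixed rational functions of $a,b,c$ that take their nominal values at $a=b=c=1$. So this solution is $M\delta$-close, provided that $M$ is a sufficiently large constant multiple of $M_0$ and $\delta\leq\eta/M$.
\end{proof}

\section{\ER-completeness of MCT}\label{sec:hardness}

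We fix a Ceva system given by Theorem~\ref{thm:ceva} and construct a point set in three steps. First we subdivide a rectangle into cells, with a corridor for each variable and a junction for each equation. Then we place points, called pivots, inside these cells. Finally, as in Grelier's reduction~\cite{Grelier}, we replace the walls between the cells by dense rows of points.

\subsection{Construction of the corridors and junctions}

Let $K$ be a large integer constant, to be fixed in Section~\ref{sec:pivots}. We draw the graph of the system without crossings along the lines of a grid of polynomial size~\cite{Valiant}. After refining the grid and adding detours, every edge turns at least twice. We scale the drawing by a large multiple of $K$ and thicken each edge into a \emph{corridor} of unit squares. At a vertex, up to a rotation, the three edges leave to the west, east and north. We replace the vertex by a \emph{junction}, which in local coordinates is the square $[0,K]^2$. Its three corridors begin with the squares
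\[
[-1,0]\times[0,1],\qquad [K,K+1]\times[0,1],\qquad [0,1]\times[K,K+1].
\]
They are attached at the corners $c_1=(0,0)$, $c_2=(K,0)$ and $c_3=(0,K)$; see Figure~\ref{fig:layout}. A corridor consists of straight \emph{stretches} separated by corner squares. We may assume that each stretch has at least $20$ squares, and that there are no contacts other than the intended ones.

The squares of the corridors are called \emph{rooms}, except that near the middle of each stretch we may merge two squares into one \emph{long} room. We enclose the construction in a grid rectangle $B$. The \emph{cells} are the junctions, the rooms, and the remaining unit squares of $B$. An \emph{interface} is a unit grid segment on the boundary of a cell. A \emph{gate} is an interface between two consecutive rooms, or between a room and a junction.

One endpoint of each gate is its \emph{base}, and the other is its \emph{free endpoint}. For a gate of a junction, the free endpoint is the corner $c_i$. The two bases of a room lie on opposite sides of the corridor, with one possible exception near the middle of each stretch: a \emph{repeating} unit room, not adjacent to the long room, has both bases on the same side. We fix the bases of the corner rooms in advance. Whether or not a stretch has a long room, we can then match the bases at its two ends by using or omitting the repeating room. Rooms that are not corner, long or repeating rooms are \emph{ordinary}. Every gate borders at least one ordinary room.

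\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,0)--(5,0)--(5,3) (0,1)--(4,1)--(4,3);
\foreach \x in {0,1,2,3,4} \draw[dotted] (\x,0)--(\x,1);
\foreach \y in {1,2,3} \draw[dotted] (4,\y)--(5,\y);
\foreach \x in {0,2,4} \draw[thick] (\x,0)--(\x,0.25);
\foreach \x in {1,3} \draw[thick] (\x,1)--(\x,0.75);
\draw[thick] (4,1)--(4.25,1) (5,2)--(4.75,2) (4,3)--(4.25,3);
\draw[red,thick] (0,.25)--(1,.75)--(2,.25)--(3,.75)--(4,.25)--(4.25,1)--(4.75,2)--(4.25,3);
\foreach \x/\y in {.5/.5,1.5/.5,2.5/.5,3.5/.5,4.125/.625,4.5/1.5,4.5/2.5}
  \fill (\x,\y) circle (1.5pt);
\begin{scope}[xshift=7.3cm,scale=0.16]
\draw[thick] (-4,0)--(22,0) (-4,1)--(0,1)--(0,21) (1,21)--(1,18)--(18,18)--(18,1)--(22,1);
\draw[dotted] (0,0)--(0,1) (18,0)--(18,1) (0,18)--(1,18);
\draw[red,thick] (0,.75)--(6,2)--(18,.75) (6,2)--(.75,18);
\foreach \x/\y in {1.5/1.06,15/1.06,2.06/14} \fill (\x,\y) circle (9pt);
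\node at (7.4,3.3) {$w$}; \node at (2,2.8) {$p_1$};
\node at (15,2.8) {$p_2$}; \node at (4,14) {$p_3$};
\end{scope}
\end{tikzpicture}
\caption{A corridor and, at a smaller scale, a junction. The gates are dotted, the skeleton is red, and the dots are pivots. The solid lines are the edges of the intended tiling.}
\label{fig:layout}
\end{figure}

The \emph{nominal point} of a gate is at distance $1/4$ from its base. The \emph{skeleton} joins the two nominal points of each room by a segment. In each junction, it joins the three nominal points $v_1,v_2,v_3$ to $w=(K/3,K/9)$. For large $K$, the point $w$ lies inside the triangle $v_1v_2v_3$.

\begin{lemma}\label{lem:angles}
At the nominal point of a gate, the angle of the skeleton that faces the free endpoint is smaller than $\pi$.
\end{lemma}

\begin{proof}
Define the \emph{drift} of a segment leaving a gate as its displacement in the direction from the base to the free endpoint, per unit of distance from the line of the gate. We need the two drifts at a gate to have a positive sum. The drift is $1/2$ in an ordinary room, $1/4$ in a long room, $0$ in a repeating room, $3$ or $-1/3$ in a corner room, and more than $-3/8$ in a junction. At least one of the two segments lies in an ordinary room.
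\end{proof}

\subsection{Placement of the pivots}\label{sec:pivots}

A junction receives the three pivots $p_i=v_i+\tau(w-v_i)$, where $\tau>0$ is a small rational constant. We say that two points are \emph{near} each other if their distance is at most $1$.

\begin{lemma}\label{lem:star}
If $\tau$ is small enough, and $K$ is large enough in terms of $\tau$, then the following holds. Let $z$ be a point of the junction. Assume that each $p_i$ lies on a segment each of whose endpoints is near $z$ or near a corner of the junction. Then $z$ lies inside the triangle $p_1p_2p_3$, and the segment through $p_i$ has one endpoint near $z$ and the other near $c_i$.
\end{lemma}

\begin{proof}
Scale the junction to a unit square and let $K$ tend to infinity. By compactness it suffices to treat the limit, in which $v_i=c_i$ and the endpoints of the segments are $z$ or corners. We show that then $z=w$ and that the segment through $p_i$ is $zc_i$.

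The point $w=(1/3,1/9)$ lies on no side or diagonal of the square. For small $\tau$, neither does any pivot. So each $p_i$ lies on a segment from $z$ to a corner. If this corner is not $c_i$, then $z$ is within $\mathcal{O}(\tau)$ of $c_i$, because the ray from that corner through $p_i$ leaves the square within $\mathcal{O}(\tau)$ of $c_i$. This can happen for at most one index. For the two other indices, $z$ lies on the line $c_iw$. Hence $z=w$, and so there is no exceptional index.
\end{proof}

Let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates with respect to $p_1,p_2,p_3$, with indices modulo~$3$. For a point $v$ on the $i$-th gate, put $\rho_i(v)=\lambda_{i+1}(v)/\lambda_{i+2}(v)$. This ratio is constant along the line $vp_i$, and it is a M\"obius function of the position of $v$ on the gate. The numbers $\rho_i(v_i)$ are positive and have product $1$, since they can be evaluated at $w$.

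Let $\varphi_1(x_1)\varphi_2(x_2)\varphi_3(x_3)=1$ be the equation of the junction. We say that $v$ \emph{represents} the value $x_i$ for which
\[
\frac{\varphi_i(x_i)}{\varphi_i(x_i^\circ)}=\frac{\rho_i(v)}{\rho_i(v_i)}.
\]
As $K$ tends to infinity, the right-hand side tends to $1$ uniformly on the gate. The list of equations is finite, so we can fix a constant $K$ for which Lemma~\ref{lem:star} holds, each $\rho_i$ is positive on its gate, and every point of the gate represents a value within $\eta$ of $x_i^\circ$. We also take $K$ so large that the triangle $p_1p_2p_3$ is at distance more than $2$ from the boundary of the junction. Ceva's theorem now takes the following form.

\begin{lemma}\label{lem:junction}
Take a point $v'_i$ on the $i$-th gate, for $i=1,2,3$. The three lines $v'_ip_i$ meet in a point inside the triangle $p_1p_2p_3$ if and only if the represented values satisfy the equation of the junction.
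\end{lemma}

\begin{proof}
Both conditions are equivalent to $\rho_1(v'_1)\rho_2(v'_2)\rho_3(v'_3)=1$.
\end{proof}

Each room receives one pivot, in the relative interior of its skeleton segment. The central projection from this pivot maps the line of one gate of the room to the line of the other.

\begin{lemma}\label{lem:corridor}
One can choose the long rooms and rational pivots in polynomial time so that, in each corridor, the composition of the projections maps the point representing a value at one end to the point representing the same value at the other end.
\end{lemma}

\begin{proof}
On the line of each gate, let $t$ be the signed distance from the nominal point, positive towards the left side of the corridor, and let $\sigma=1/t$. The projections and the desired map are M\"obius functions of $t$ that fix $0$. They are therefore affine functions of $\sigma$.

In a room of a stretch, the projection multiplies $\sigma$ by a negative number, and by moving the pivot we can obtain any negative rational number. We place all pivots at midpoints, except for one in each stretch. Using a long room changes the parity of the number of rooms. Hence a stretch can realise $\sigma\mapsto\gamma\sigma$ for any rational $\gamma\neq0$. A corner room realises a map $\sigma\mapsto\alpha\sigma+\beta$ with $\alpha\neq0$, and with $\beta\neq0$ because its gates are not parallel.

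Suppose that the corridor has $r\geq2$ corner rooms with coefficients $\alpha_j,\beta_j$, and that its stretches have factors $\gamma_0,\dots,\gamma_r$. The constant term of the composition is
\[
\sum_{j=1}^{r}\beta_j\gamma_j\prod_{i>j}\alpha_i\gamma_i .
\]
By choosing $\gamma_r,\dots,\gamma_1$ in this order, we can give the $r$ summands arbitrary non-zero rational values. As $r\geq 2$, their sum can be any rational number. We then choose $\gamma_0$ to obtain the desired linear coefficient.
\end{proof}

A value of a variable thus determines a point on the line of each gate of its corridor, and so a path through the pivots. The positions of these points are M\"obius functions of the value, with coefficients of polynomially many bits. We can therefore compute a rational $\delta\in(0,\eta/M]$, with polynomially many bits, such that changing a nominal value by at most $M\delta$ moves these points by less than a prescribed constant. We take this constant smaller than $1/8$, and so small that the angles in Lemma~\ref{lem:angles} remain smaller than $\pi$ and that, in Lemma~\ref{lem:junction}, each $p_i$ remains between $v'_i$ and the meeting point.

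Finally, we add a second pivot inside one room of the corridor of $x_*$, on the path determined by the value $1+\delta$.

\subsection{Discretisation of the walls}

The \emph{walls} are the interfaces that are not gates, together with the part of each gate within distance $1/8$ of its base. Let $n_c$ be the number of cells, $n_j$ the number of junctions, and $D$ the perimeter of $B$. We set
\[
k=n_c+n_j/2,\qquad N=4000\,kD.
\]
The set $P$ consists of the pivots and of all points on walls whose coordinates are multiples of $1/N$. It can be computed in polynomial time, its convex hull is $B$, and it contains both endpoints of every interface.

\subsection{Proof of correctness}

From now on, a \emph{solution} is an $\eta$-close solution of the Ceva system with $x_*=1+\delta$. By Theorem~\ref{thm:ceva}, it is $M\delta$-close. For a solution $\xi$, we draw the path determined by $\xi$ in each corridor, and in each junction we join the three paths to the meeting point of Lemma~\ref{lem:junction}. We also draw all walls, and we extend the wall of each gate up to the path. Let $\Sigma_\xi$ be the resulting subdivision of $B$.

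\begin{lemma}\label{lem:complete}
The subdivision $\Sigma_\xi$ is a convex tiling of $P$ with $k$ faces.
\end{lemma}

\begin{proof}
Every point of $P$ lies on an edge. By the choice of $\delta$, all angles at the vertices of the paths and at the meeting points are smaller than $\pi$. At the free endpoint of a gate, the face that crosses the gate fills two right angles, since no two gates have the same free endpoint. Every other angle lies within one cell. So all faces are convex.

Each room is cut into two parts and each junction into three, and each gate glues two parts together. If there are $n_r$ rooms, then there are $n_r+3n_j/2$ gates. The number of faces is $n_c+n_r+2n_j-(n_r+3n_j/2)=k$.
\end{proof}

The main work lies in the converse.

\begin{lemma}\label{lem:sound}
Every convex tiling of $P$ with at most $k$ faces is equal to $\Sigma_\xi$ for some solution~$\xi$.
\end{lemma}

We fix a convex tiling $\Sigma$ with $f\leq k$ faces, and first express $f$ as a sum over the cells. A face \emph{crosses} an interface $s$ if its interior meets $s$. Its intersection with $s$ is then called a \emph{chord}. Let $d(s)$ be the number of chords on $s$. The \emph{pieces} of a cell $C$ are its two-dimensional intersections with faces, and $m(C)$ denotes their number. No endpoint of an interface is interior to a face, so a face with $j$ chords consists of $j+1$ pieces. Hence
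\begin{equation}\label{eq:faces}
f=\sum_C m(C)-\sum_s d(s).
\end{equation}

The pieces form a convex subdivision of $C$. Its \emph{inner vertices} are the vertices of degree at least three in the interior of $C$. Its \emph{inner edges} run through the interior of $C$, between inner vertices or points of the boundary. An \emph{end} is an endpoint of an inner edge on the boundary of $C$, counted once for each such edge. By Euler's formula,
\begin{equation}\label{eq:euler}
2m(C)-2=\#\{\text{ends}\}+\sum_{v\text{ inner vertex}}(\deg v-2).
\end{equation}

A chord has no point of $P$ in its relative interior, so it covers a length of at most $1/N$ of wall. On each interface $s$, the chords therefore leave a length of at least $1/8-k/N\geq1/10$ uncovered. It follows that, in a cell $C$ bordering $s$, at least $d(s)+1$ pieces lie along $s$. So there are ends at $d(s)$ distinct points of the relative interior of $s$. We select $d(s)$ such ends and call them \emph{regular}. All other ends are \emph{irregular}. The \emph{excess} of $C$ is the non-negative integer
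\[
e(C)=\#\{\text{irregular ends}\}+\sum_{v\text{ inner vertex}}(\deg v-2).
\]
An interface that is crossed borders two cells, so \eqref{eq:faces} and \eqref{eq:euler} give
\begin{equation}\label{eq:excess}
f=n_c+\frac12\sum_C e(C).
\end{equation}

\begin{lemma}\label{lem:excess}
Every junction has excess at least $1$. If its excess is $1$, then it has an inner vertex of degree three inside the triangle $p_1p_2p_3$, and for each $i$, one edge of this vertex passes through $p_i$ and ends near $c_i$.
\end{lemma}

\begin{proof}
Assume that the excess is at most $1$. Let $z$ be the inner vertex or the position of the irregular end, if there is one, and a corner otherwise.

Let $s$ be an interface of the junction that contains no corner and has $d(s)\geq1$. There is an end at each endpoint of each chord on $s$. Otherwise the face of the chord would contain a half-disc centred at that endpoint. As the face also has points on the other side of the line of $s$, the endpoint would be interior to the face, which is impossible. The chords have at least $d(s)+1$ distinct endpoints, so $s$ contains an irregular end, and thus contains $z$.

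Consequently, every endpoint of an inner edge is near $z$ or near a corner. Each pivot lies on an inner edge, so Lemma~\ref{lem:star} applies. It shows that $z$ lies inside the triangle $p_1p_2p_3$. Hence $z$ is an inner vertex, necessarily of degree three, and its edges are as claimed.
\end{proof}

Since $f\leq k$, equation~\eqref{eq:excess} shows that every junction has excess $1$ and every other cell has excess $0$. So there are no irregular ends, and the only inner vertices are those of Lemma~\ref{lem:excess}. In particular, there is no end at an endpoint of an interface. Moreover, the part of an interface $s$ that is not covered by chords is a single segment $I_s$. It has length at least $1/10$, and in each adjacent cell a single face lies along it.

It remains to exclude thin faces that slip between two consecutive points of a wall.

\begin{lemma}\label{lem:leak}
Every chord lies on a gate $s$, between $I_s$ and the free endpoint.
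\end{lemma}

\begin{proof}
We start with an observation. Suppose that a chord of a face $F$ contains an endpoint $a$ of its interface $s$. As there is no end at $a$, the face contains a neighbourhood of $a$ in both cells bordering $s$. As $a\in P$, both cells have a right angle at $a$, and $F$ has a side on the line $\ell$ through $a$ perpendicular to $s$. The face lies along the two interfaces on $\ell$ at $a$ without crossing them, so it contains their uncovered segments. Therefore:
\begin{itemize}
\item[$(*)$] the side of $F$ on $\ell$ runs along interfaces for a length of at least $1/10$ on both sides of $a$.
\end{itemize}

If the lemma fails, then there is such a chord for which the wall of $s$ contains $a$. This chord has length at most $1/N$. Take any point of $F$, and join it to the point of $\ell$ at distance $1/10$ from $a$ on the other side of the line of $s$. The joining segment passes through the chord. Hence every point of $F$ is within distance $(1+10D)/N<1/200$ of $\ell$.

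We follow the side of $F$ along $\ell$, starting from $a$. Whenever it reaches an endpoint of an interface, $F$ contains a neighbourhood of this point in the current cell. If the boundary of the cell is straight there, the side continues along the next interface. If the cell has a corner there, then $F$ lies along the perpendicular interface and is too thin to contain its uncovered segment. So $F$ crosses it, and by $(*)$ the side again continues. Thus the side stops at a point $q$ in the relative interior of an interface $s'$. The segment $I_{s'}$ lies behind $q$, and chords fill $s'$ from $q$ up to an endpoint $b$.

Apply $(*)$ at $b$. Both cells bordering $s'$ have a side through $b$ perpendicular to $\ell$, and there is no end on these sides at distance less than $1/10$ from $b$. Inner vertices are at distance more than $2$ from the boundary of their cell, and $|qb|\leq1$. So in each of the two cells, the inner edge that starts at $q$ makes an angle of at least $\theta=\arctan(1/10)$ with $qb$. These two edges bound the convex face whose chord starts at $q$. Each of the two angles is therefore at most $\pi-\theta$.

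One of the two edges bounds $F$. Its other endpoint is an inner vertex, or lies on the side of the cell opposite to $s'$, or on the side through $b$, or on the side behind $I_{s'}$. In all four cases the edge has length at least $1/10$. Hence $F$ has a point at distance at least $(\sin\theta)/10>1/200$ from $\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
By Lemma~\ref{lem:leak}, all ends lie on gates. The inner edges of a room are therefore pairwise disjoint segments that join its two gates. So $d(s)$ has the same value $d$ on all gates of a corridor, and the inner edges form $d$ disjoint paths along the corridor. We have $d\geq1$, since the pivots lie on inner edges.

Suppose that $d\geq2$. On each gate $s$ the segment $I_s$ contains the base, so the part of $s$ between the two leftmost paths is a chord. The region between these two paths then belongs to a single face. It is cut out of this face by two chords, so it is convex. But no segment within a corridor joins its first gate to its last, because the corridor turns between long stretches. Hence $d=1$.

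The unique path of a corridor passes through all its pivots. By Lemma~\ref{lem:corridor}, its two endpoints represent the same value. By the choice of $K$, this value is within $\eta$ of the nominal one. The second pivot forces $x_*=1+\delta$. A junction has exactly three ends, one on each gate, so by Lemmas~\ref{lem:excess} and~\ref{lem:junction} its equation holds. We have found a solution $\xi$. The edges of $\Sigma$ consist of the inner edges and the segments $I_s$, and so $\Sigma=\Sigma_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is \ER-hard to decide whether integer polynomials of degree at most two have a common zero in the unit ball~\cite{Schaefer}. By adding a variable $X_0$ and the equation $X_0^2+X_1^2+\dots+X_n^2=1$, we obtain a zero set $V\subseteq[-1,1]^{n+1}$ that is non-empty exactly for the positive instances. By Theorem~\ref{thm:ceva} and Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the set $P$ has a convex tiling with at most $k$ faces if and only if $V\neq\emptyset$.

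A problem is in \ER{} if it has real certificates that a real RAM can verify in polynomial time~\cite{EHM}. We may assume $k\leq|P|$, since the vertical lines through $P$ give a convex tiling. Each face then has at most $k+|P|$ sides. Given the vertices of the faces, we check that the faces are convex and lie in the convex hull of $P$, that their interiors avoid each other and $P$, and that their areas add up to the area of the convex hull.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal} and Corollary~\ref{cor:algebraic}]
After scaling by a rational factor, $V\subseteq[-1,1]^n$. As $V$ is non-empty, Lemmas~\ref{lem:complete} and~\ref{lem:sound} show that the minimum tilings of $P$ are exactly the tilings $\Sigma_\xi$. Their vertices are grid points, points on gates given by M\"obius functions of the variables, and intersections of lines through these points and the pivots. So $\xi\mapsto\Sigma_\xi$ is a rational bijection, which we compose with that of Theorem~\ref{thm:ceva}.

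For the corollary, let $g$ be an integer polynomial and let $[a,b]$ be a rational interval in which $\alpha$ is the only root of $g$. Apply the theorem to $V=\{(X,Y): g(X)=0,\ Y^2=(X-a)(b-X)\}$.
\end{proof}

\section{Polygons with holes}\label{sec:holes}

In this section we prove Theorem~\ref{thm:holes}. Let $\Pi$ be a polygon with $h$ holes and $r$ reflex vertices. The following definition and the next lemma adapt the $X$-patterns of Chazelle and Dobkin~\cite{CD} to polygons with holes.

\begin{definition}[Pattern]
A \emph{pattern} is a plane straight-line tree in $\Pi$, with at least one edge, that has the following two properties. Each of its points on the boundary $\partial\Pi$ is both a vertex of the tree and a reflex vertex of $\Pi$. At each of its vertices, the directions of the incident edges of the tree and of $\Pi$ do not lie in an open half-plane. Its vertices in the interior of $\Pi$ are called \emph{Steiner vertices}.
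\end{definition}

Let $t$ be the maximum number of pairwise disjoint patterns.

\begin{lemma}\label{lem:patterns}
Every convex partition of $\Pi$ has at least $r+1-h-t$ faces. Any $t$ disjoint patterns can be completed to a convex partition with this number of faces by prolonging edges of~$\Pi$.
\end{lemma}

\begin{proof}
Consider the graph formed by the edges of a convex partition that do not lie on $\partial\Pi$. Let the \emph{cost} of a graph be its number of edges minus its number of vertices in the interior of $\Pi$. By Euler's formula, the number of faces is $1-h$ plus the cost. A component with $b$ vertices on $\partial\Pi$ has cost at least $b-1$, with equality only for a tree. So a component that contains $j$ reflex vertices has cost $j-1$ if it is a pattern, and at least $j$ otherwise. Every reflex vertex belongs to a component, which gives the lower bound.

Conversely, draw $t$ disjoint patterns. As long as some reflex vertex has an angle larger than $\pi$, prolong one of its two edges of $\Pi$ until it meets the drawing or the boundary. Each step adds $1$ to the cost. There is at most one step for each reflex vertex outside the patterns, so the total cost is at most $r-t$.
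\end{proof}

Thus only trees are useful here, whereas the tilings of Section~\ref{sec:hardness} rely on cycles. We make the conditions on a tree linear by passing to forces in equilibrium, an idea that goes back to Maxwell~\cite{Maxwell}.

\begin{lemma}\label{lem:rational}
There are $t$ disjoint patterns whose vertices have rational coordinates with polynomially many bits.
\end{lemma}

\begin{proof}
Let $T$ be a forest of $t$ disjoint patterns with as few edges as possible. At each vertex, by Carath\'eodory's theorem, zero is a positive combination of at most three directions of incident edges of $T$ and $\Pi$. At least one edge of $T$ is involved. In fact all incident edges of $T$ are, as otherwise we could delete an edge together with the subtree beyond it. A Steiner vertex of degree two could be suppressed, so all Steiner vertices have degree three. In particular $T$ has $\mathcal{O}(r)$ edges.

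For an edge $uv$, let $f_{uv}$ be its term in the combination at $u$. It is a positive multiple of $v-u$. Since $T$ is a forest, we can scale the combinations so that $f_{vu}=-f_{uv}$ for all edges. The affine function $\ell_{uv}(x)=\det(f_{uv},x-u)$ vanishes on the edge, and its linear part determines $f_{uv}$. These functions satisfy the following conditions.
\begin{enumerate}
\item[(a)] We have $\ell_{vu}=-\ell_{uv}$ for each edge, and $\sum_v\ell_{uv}=0$ at each Steiner vertex $u$.
\item[(b)] At each reflex vertex $u$ of $T$, the vector $-\sum_v f_{uv}$ is a non-negative combination of the directions of the two edges of $\Pi$ at $u$.
\item[(c)] At each vertex $q$ of $\Pi$, the value $\ell_{uv}(q)$ has a prescribed sign in $\{-,0,+\}$, namely its present one.
\end{enumerate}
This is a feasible system of linear equations and of strict or weak linear inequalities in the coefficients of the $\ell_{uv}$. Its data are the coordinates of $\Pi$, so it has a rational solution with polynomially many bits. We move linearly from the original solution, at time $0$, to the rational one, at time $1$. Each $\ell_{uv}$ takes both signs on the vertices of $\Pi$, so no $f_{uv}$ ever vanishes.

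Call a time \emph{good} if $T$ can be drawn as $t$ disjoint patterns, with the reflex vertices in place, so that each edge $uv$ lies on the line $\ell_{uv}=0$ and $v-u$ is a positive multiple of $f_{uv}$. Time $0$ is good. At a good time, the three vectors at a Steiner vertex have distinct directions and sum to zero, so no two are parallel. By (a), the three lines continue to meet in a single point at nearby times, and this point moves continuously. The half-plane conditions follow from (a) and (b). Hence the good times form an open subset of $[0,1]$. We show that this subset is also closed. Then time $1$ is good, and its Steiner vertices are intersections of lines with polynomially many bits, as required.

Take a convergent sequence of good times whose drawings converge. Let $T'$ be the forest obtained by contracting the edges whose length tends to zero. We claim that the limit is a drawing of $T'$ as $t$ disjoint patterns. By minimality we then have $T'=T$, and the limit time is good. The half-plane conditions again follow from (a) and (b), so we only have to exclude new contacts.

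No Steiner vertex tends to a vertex $q$ of $\Pi$, because by (c) all three of its lines would contain $q$ at time $0$. No edge has $q$ in its relative interior in the limit, because by (c) the same would hold at nearby good times. So at most one point of $T'$ is mapped to $q$, namely the vertex $q$ itself.

Call a point of the disjoint union of $T'$ and $\partial\Pi$ \emph{free} if it is not mapped to a vertex of $\Pi$. At a free point, zero is a positive combination of all the outgoing directions. For a vertex of $T'$, this follows by summing (a) over the contracted subtree. Suppose that two free points are mapped to the same place. Their neighbourhoods are limits of disjoint connected sets, so the directions of either point lie in a closed angle between two consecutive directions of the other. Such an angle is at most $\pi$. Because of the positive combinations, the directions of both points lie on one common line, and both points have both directions of this line.

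We can thus follow two overlapping strands along this line, in either direction, until they merge or reach a vertex of $\Pi$. If one strand belongs to $\partial\Pi$, then an edge of $T$ reaches a vertex of $\Pi$ along an edge of $\Pi$. By (c), and since its vector never vanishes, it does so at time $0$ too, which is impossible. If both strands belong to $T'$, then they merge in both directions, as a vertex of $\Pi$ has at most one preimage. This gives a cycle in the forest $T'$, which is also impossible. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Complete the patterns of Lemma~\ref{lem:rational} as in Lemma~\ref{lem:patterns}. The result is a minimum convex partition. Each new vertex is the intersection of two lines that support edges of the patterns or of $\Pi$, so it has polynomially many bits. The partition is a certificate that can be checked in polynomial time.
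\end{proof}

\section{Open problems}

Our reduction needs many collinear points to build the walls. We do not know whether MCT remains \ER-hard when no three points are collinear. Our proof does not settle this even if the number of points on a line is only required to be bounded by a constant.

The number of faces in our construction grows with the size of the polynomial system, so Theorem~\ref{thm:main} leaves open whether MCT is fixed-parameter tractable in the number of faces. For polygons, Theorem~\ref{thm:holes} suggests asking whether the algorithm of Chazelle and Dobkin can be extended to run in polynomial time for every fixed number of holes.

\end{document}
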